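\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\py}{\partial_y}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\erf}{Erf}

\title{Gevrey and Sobolev solutions of the stochastic Prandtl equation in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
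\maketitle

\begin{abstract}
We prove two wellposedness theorems for the stochastic Prandtl equation in two and three dimensions, without monotonicity or any other structural assumption on the data. For general nonlinear multiplicative noise, we construct unique local pathwise solutions from tangentially Gevrey-2 data, where analyticity was previously required. For the random diffusion $\alpha(1+|\nabla_x|^a)u\,\dd B_t$ with $\alpha$ large, we construct global solutions of the nonlinear equation with high probability. The data need only Sobolev regularity if $\frac13\le a<1$, and Gevrey regularity of order $1/(1-3a)$ if $\frac14\le a<\frac13$. In particular, $a=\frac14$ gives global Gevrey-4 solutions, which were known only for a linearized problem.
\end{abstract}

\noindent{\small\textbf{2020 Mathematics Subject Classification:} 35Q35, 35R60, 60H15, 76D10.\\
\textbf{Keywords:} stochastic Prandtl equation, Gevrey and Sobolev solutions, regularization by noise.}

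\tableofcontents

\section{Introduction}
We consider the stochastic Prandtl equation for $(x,y)\in\R^{d-1}\times\R_+$, $d=2,3$:
\begin{equation}\label{P}
\begin{cases}
\dd u+(u\cdot\nabla u+v\py u-\py^2u+\nabla P)\dd t=\F(x,y,u)\dd W,\qquad \nabla\cdot u+\py v=0,\\
u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=U,\qquad u|_{t=0}=u_0 .
\end{cases}
\end{equation}
Here $\nabla=\nabla_x$, the tangential velocity $u$ takes values in $\R^{d-1}$, and $W$ is a cylindrical Wiener process. The outflow $(U,P)$ is given and satisfies
\begin{equation}\label{Bern}
\dd U+(U\cdot\nabla U+\nabla P)\dd t=\overline\F(x,U)\dd W,\qquad \overline\F:=\lim_{y\to\infty}\F .
\end{equation}
The system models a slightly viscous, randomly forced fluid near a no-slip wall \cite[Appendix A]{WZ}.

The normal velocity $v$ costs one tangential derivative, and the equation has no tangential viscosity to make up for it. When $\F=0$, the following is known.
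\begin{itemize}
\item In two dimensions, monotone data give local solutions of finite regularity \cite{OS,AWXY,MW}.
\item General data give local solutions if they are analytic \cite{SC}, or merely Gevrey-2 in $x$. The latter is due to Dietert and G\'erard-Varet \cite{DG} for $d=2$, and to Li, Masmoudi and Yang \cite{LMY} for $d=3$. See \cite{WWZ} for small global solutions.
\item The linearization around a non-monotone shear flow amplifies the frequency $k$ at the rate $\sqrt k$ and is illposed in Sobolev spaces \cite{GD}. De Anna and Kortum \cite{DK} recently proved illposedness in the Gevrey-4 class.
\end{itemize}

The stochastic problem was first studied by Wang and Zhao \cite{WZ}. They proved local wellposedness of \eqref{P} for tangentially analytic data. For the noise $(\alpha_1+\alpha|\nabla|^a)u\,\dd B_t$ with suitable large parameters, they obtained global solutions with high probability in two cases: for Gevrey-2 data when $a=\frac12$, and, for the two-dimensional linearized equation only, for Gevrey-4 data when $a=\frac14$. We know of no later improvement of these results.

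In the first part of this paper we lower the tangential regularity in the local theory from analytic to Gevrey-2 (Theorem \ref{T1}). There are two difficulties.
\begin{itemize}
\item The good unknowns of \cite{DG,LMY} contain $\py u$ as a coefficient. With noise, their equations acquire a martingale term that loses tangential regularity. We avoid these unknowns by letting the Gevrey radius decrease in $y$. To see why this helps, linearize around a shear flow $u^s$. The $k$-th mode of the vorticity solves
\[
\partial_t\omega+iku^s\omega-\py^2\omega=ik(\py^2u^s)\,\py^{-2}\omega,\qquad \py^{-1}:=\textstyle\int_0^y .
\]
With the weight $e^{-\kappa y}$, the right-hand side costs $k\kappa^{-2}$ and the viscous term costs $\kappa^2$. For $\kappa=k^{1/4}$ both equal $\sqrt k$. No time derivative of $u^s$ is involved.
\item In three dimensions only $\nabla\cdot\py u$ has this structure, and the noise couples it to the other component of the vorticity. We control the coupling by the viscous dissipation of $u$.
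\end{itemize}
Weights in $y$ that depend on the tangential frequency appear in \cite{DG}, where they handle the growth of $v$, and in work on the inviscid limit such as \cite{KVW}. Radii that depend on the solution are used in \cite{ZZ}.

In the second part we study the random diffusion model of \cite{WZ}, with $\alpha_1=\alpha$:
\begin{equation}\label{RD}
\begin{cases}
\dd u+(u\cdot\nabla u+v\py u-\py^2u-\beta\,\U\vec e\,)\dd t=\alpha(1+|\nabla|^a)u\,\dd B_t,\qquad\nabla\cdot u+\py v=0,\\
u|_{y=0}=v|_{y=0}=0,\qquad\lim_{y\to\infty}u=\U\vec e,\qquad u|_{t=0}=u_0 .
\end{cases}
\end{equation}
Here $B$ is a real Brownian motion, $\vec e\in\R^{d-1}$, $\beta>0$, and $\U(t)=\exp(\alpha B_t+(\beta-\alpha^2/2)t)$. Theorem \ref{T2} gives global solutions with high probability for every $a\in[\frac14,1)$, and \emph{Sobolev data suffice when $a\ge\frac13$}.

Conjugation by $e^{-\alpha B_t|\nabla|^a}$ turns the noise into a dissipation of order $2a$. This idea comes from \cite{BNSW} and was developed in \cite{RS,HLL,WZ}; see \cite{GV} for linear noise. The results on random diffusion in these papers require Gevrey data, because the radius $\sigma_0+\lambda t-\alpha B_t$ must stay positive. We start from radius zero and let it follow a concave majorant of the Brownian path, which costs only a logarithm of the frequency. We then apply the It\^o formula to a version of the good unknown of \cite{DG,LMY}. The It\^o correction is what produces the exponent $1-3a$ in our estimate.

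Section \ref{S2} contains the tools and Section \ref{S3} the statements. Sections \ref{S4} and \ref{S5} prove the local result, and Section \ref{S6} the global one. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{S2}
\subsection{Functional framework and product estimates}
Functions of $x$ are taken in $\R\oplus L^2(\R^{d-1})$, so that shear flows are included. The constant part is the Fourier mode $\xi=0$, and $L^2_\xi$ refers to Lebesgue measure plus a unit mass at the origin. With $\jb\xi=(1+|\xi|^2)^{1/2}$, set
\[
\|f\|_{\G^{p,s}_\sigma}:=\|\jb\xi^se^{\sigma|\xi|^p}\hat f\|_{L^2_\xi},\qquad
\|f\|^2_{H^j_\rho(\G)}:=\sum_{i\le j}\int_0^\infty\rho(y)^2\|\py^if\|_{\G}^2\,\dd y .
\]
Thus $\G^{p,s}_\sigma$ is a Gevrey-$1/p$ space if $p>0$, and a Sobolev space if $p=0$. When $p$ is fixed we write $\G_\sigma:=\G^{p,0}_\sigma$ and $Y^j_{\sigma,\gamma}:=H^j_{\exp(\gamma y^2)}(\G_\sigma)$.

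Put $v_u:=-\py^{-1}\nabla\cdot u$, $N(u):=u\cdot\nabla u+v_u\py u$, and
\[
Q(u,z):=u\cdot\nabla z+v_u\py z+z\cdot\nabla u+v_z\py u .
\]
Let $\chi$ be either $1$ or $\chi_<(\zeta,\eta):=1_{|\zeta|<|\eta|}+\frac121_{|\zeta|=|\eta|}$. We define $(cf)_\chi$ by inserting $\chi(\zeta,\eta)$ in the convolution $\hat c*\hat f$, where $\zeta$ is the frequency of $c$ and $\eta$ that of $f$. We define $Q_\chi(u,z)$ in the same way, with $\zeta$ the frequency of $u$, and abbreviate $\chi_<$ to $<$ in subscripts. The Leibniz rule holds for these products, and
\[
N(u)=Q_<(u,u),\qquad N(u_1)-N(u_2)=Q\big(\tfrac12(u_1+u_2),u_1-u_2\big).
\]

Fix $p\in[\frac14,1)$. A positive radial weight $m(\xi)$ is \emph{$(\chi,g)$-admissible} if $g\ge1$ and
\begin{equation}\label{adm}
\jb\eta^{1-p}\Big|\chi(\zeta,\eta)\frac{m(\zeta+\eta)}{m(\eta)}-1\Big|\le g(\zeta)\qquad\text{for all }\zeta,\eta .
\end{equation}

\begin{lemma}\label{Lw}
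Let $m=\jb\xi^s\exp(r|\xi|^p+r'|\xi|^b-\ell(\xi))$, where $s,r,r',\ell\ge0$, $0\le b\le p$, and $\ell$ is locally Lipschitz off the origin with $e^\ell+|\xi||\nabla_\xi\ell|\le C_0\jb\xi^{1/8}$. Then $m$ is $(\chi_<,g)$-admissible with
\[
g=C\jb\zeta^4\exp(c_pr|\zeta|^p+c_br'|\zeta|^b),\qquad c_q:=(1+q)/2 .
\]
If $s=0$, it is $(1,g)$-admissible with $c_p,c_b$ replaced by $1$. The constant depends only on $s,p,C_0$.
\end{lemma}

From now on, weights have the form
\[
m(y,\xi)=m_1(\xi)\exp\Big(\frac{\theta|\xi|^b}{1+y}\Big),\qquad\theta>0,
\]
and admissibility is required for each $y$. The weight $\rho$ is either $e^{\gamma y^2}$, in which case we set $\iota=1$, or $(1+y)^\gamma$ with $\gamma\ge4$, in which case $\iota=0$. Define
\[
\|f\|_k:=\|\rho\,m\jb\xi^k\hat f\|_{L^2_{y,\xi}},\qquad
|c|_g:=\|\jb\zeta^8g\,\hat c\|_{L^2_\zeta},\qquad |c|_*:=\big\|\rho|c|_g\big\|_{L^2_y\cap L^\infty_y},
\]
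and let $\jb{\cdot,\cdot}_k$ be the real inner product associated with $\|\cdot\|_k$. For the functions $g$ of Lemma \ref{Lw}, one has $|c_1c_2|_g\le C|c_1|_g|c_2|_g$ uniformly in $r,r'$.

\begin{lemma}\label{Lp}
Let $m$ be $(\chi,g)$-admissible and $|k|\le4$. Let $c'$ be a tangential derivative of $c$ of order $0$, $1$ or $2$. Then
\begin{itemize}
\item[(a)] $\|(c'f)_\chi\|_k\le C\sup_y|c|_g\,\|f\|_k$;
\item[(b)] $\|(c'\py^{-1}f)_\chi\|_k\le C\|\rho|c|_g\|_{L^2_y}\|f\|_k$;
\item[(c)] $\|(c'\py^{-1}f)_\chi\|_k\le C|c|_*\|f\|_{k-b}$;
\item[(d)] $\|(c'\py^{-1}f)_\chi\|_k\le C|c|_*(\|f\|_{k-2b}+\|\py f\|_{k-2b})$ if $f|_{y=0}=0$;
\item[(e)] $|\jb{(c\cdot\nabla f)_\chi,f}_k|\le C\sup_y|c|_g\,\|f\|^2_{k+p/2}$ if $|k|\le2$ and $c,f$ are real.
\end{itemize}
Parts (a)--(d) hold for any symbol $\chi$ with $|\chi|\,m(y,\zeta+\eta)\le 2g(\zeta)m(y,\eta)$.
\end{lemma}

Let $u|_{y=0}=0$ and $U=\lim_{y\to\infty}u$. When $\iota=0$ we always have $\nabla U=0$. Put
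\[
K(u):=|\py u|_*+|\py^2u|_*,\qquad K_3(u):=K(u)+\big\|\rho|\py^3u|_g\big\|_{L^2_y}.
\]
With $\tilde u:=\py^{-1}(u-U)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{vu}
v_u=-y\nabla\cdot U-\nabla\cdot\tilde u,\qquad\sup_y(|u|_g+|\tilde u|_g)\le CK(u).
\end{equation}
The Leibniz rule and Lemma \ref{Lp}(a),(b) then yield, for $j=0,1$,
\begin{equation}\label{crude}
\|\py^jQ_\chi(u,z)\|_k\le CK(u)\Big(\sum_{i\le j}\|\py^iz\|_{k+1}+\|\py^{j+1}z\|_k\Big)+C\iota|U|_g\|y\py^{j+1}z\|_k .
\end{equation}
The same holds for $j=2$ with $K_3$ in place of $K$.

Finally, $|\py(\rho m)|\le C(\jb\xi^b+\iota y)\rho m$. If $F\cdot(\py F-f)=0$ at $y=0$, one integration by parts therefore gives
\begin{equation}\label{heat}
2\jb{\py(\py F-f),F}_k\le-\|\py F\|_k^2+C\big(\|f\|_k^2+\|F\|^2_{k+b}+\iota\|yF\|_k^2\big).
\end{equation}

\subsection{Stochastic framework}
The filtration $(\mathscr F_t)$ satisfies the usual conditions, and $W$ is cylindrical on a separable Hilbert space $\mathcal H$. Norms of $\mathcal H$-valued integrands are Hilbert--Schmidt norms. Lemma \ref{Lp} extends to $\mathcal H$-valued $c$ by summing over a basis.

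We use the variational theory \cite{LR} of the Dirichlet problem $\dd z=(\py^2z-f)\dd t+G\dd W$. If $z(0)\in H^2_y$, $f\in L^2_tH^1_y$ and $G\in L^2_tH^2_y$ vanish at $y=0$, then $z\in C_tH^2_y\cap L^2_tH^3_y$ and $\py^2z|_{y=0}=0$. If moreover $G=0$, $f\in L^2_tH^2_y$, $z(0)\in H^3_y$ and $\py^2z(0)|_{y=0}=0$, then $z\in C_tH^3_y\cap L^2_tH^4_y$. In the resulting energy identities, \eqref{heat} applies to $F=\py^jz$ with $\py^{j-1}f$ in place of $f$. Here $j=1,2$, and also $j=3$ in the second case.

Let $E\ge0$ be continuous and adapted, with $\dd E\le F\dd t+\dd\mathcal M$, where $F\ge0$ and $\mathcal M$ is a continuous local martingale. Optional stopping gives
\begin{equation}\label{max}
\PP\{\sup E\ge L\}\le L^{-1}\E\Big(E(0)+\int F\,\dd t\Big).
\end{equation}
The next lemma replaces the Cauchy lemma of \cite{GZ}.

\begin{lemma}\label{Lt}
Let $\varphi_n$ be continuous and nondecreasing on $[0,\tau_n]$, where $\tau_n=\bar\tau\wedge\inf\{t:\varphi_n(t)\ge L\}$. Suppose that $t_0<\tau_N$, that $\varphi_{n+1}\le\varphi_n+d_n$ on $[0,t_0\wedge\tau_n\wedge\tau_{n+1}]$ with $d_n\ge0$, and that $\varphi_N(t_0)+\sum_{n\ge N}d_n<L$. Then $\tau_n>t_0$ for all $n\ge N$.
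\end{lemma}
\begin{proof}
If $\tau_n>t_0$ and $\varphi_n(t_0)+\sum_{j\ge n}d_j<L$, then $\varphi_{n+1}(t_0\wedge\tau_{n+1})+\sum_{j>n}d_j<L$. Since $t_0<\bar\tau$, this forces $\tau_{n+1}>t_0$. Now use induction.
\end{proof}

\subsection{Structure of the multiplicative noise}
We use the class of noises of \cite{WZ}, with Gevrey coefficients.

\begin{assumption}\label{A}
Let $p\in[\frac12,1)$, $\sigma_0,\gamma_0>0$ and $0\le a\le p/2$. Then
\[
\F(x,y,u)=\sum_{k\in\mathbb N^{d-1}}a_k(x,y)u^k+\mathbb G(x,y)|\nabla|^au .
\]
The coefficients $a_k$ take values in $\mathcal H^{d-1}$, and $\mathbb G$ takes values in $\mathcal H$. Each of them is the sum of a function of $x$ in $\G_{\sigma_0}$ and a function in $Y^2_{\sigma_0,\gamma_0}$. In the norm of this direct sum, $\sum_k\|a_k\|R^{|k|}<\infty$ for every $R>0$. Finally, $a_0|_{y=0}=0$.
\end{assumption}

\section{Main results}\label{S3}
A \emph{pathwise solution} $(u,\tau)$ consists of an a.s.\ positive stopping time and a progressively measurable process which, before $\tau$, satisfies the boundary conditions and the time-integrated equation in the sense of distributions.

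\subsection{Main result I: local wellposedness}
Let $\psi(t,y):=\erf\big(y/(2\sqrt{t+(8\gamma_0)^{-1}})\big)$, as in \cite{WZ}, and define the profile
\begin{equation}\label{us}
u^s(t):=\psi(t)U(t)+\int_0^t\Big[\psi(t,y)-\erf\Big(\frac y{2\sqrt{t-t'}}\Big)\Big]\nabla P(t')\,\dd t' .
\end{equation}

\begin{theorem}[Local wellposedness in the Gevrey-2 class]\label{T1}
Let Assumption \ref{A} hold. Let $(U,P)$ be a local solution of \eqref{Bern} such that $U$ and $\nabla P$ are adapted and continuous in $\G_{\sigma_0}$. Let $w_0:=u_0-u^s(0)$ be an $\mathscr F_0$-measurable element of $Y^2_{\sigma_0,\gamma_0}$ that vanishes at $y=0$. Then for all $\sigma_1\in(0,\sigma_0)$ and $\gamma_1\in(0,\gamma_0)$, equation \eqref{P} has a pathwise solution $(u,\tau)$ with
\[
u-u^s\in C([0,\tau];Y^2_{\sigma_1,\gamma_1})\cap L^2(0,\tau;Y^3_{\sigma_1,\gamma_1})\qquad\text{a.s.}
\]
Any solution $(\tilde u,\tilde\tau)$ with this regularity, for some positive radius and weight, agrees with $u$ on $[0,\tau\wedge\tilde\tau]$.
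\end{theorem}

\begin{remark}
The choice $p=\frac12$ gives Gevrey-2 solutions for every noise with $a\le\frac14$, in particular whenever $\mathbb G=0$. This is also the best index known for $\F=0$. For $\frac14<a<\frac12$ we obtain the index $1/(2a)>1$. At $a=\frac12$ we do not improve on \cite{WZ}. We ask for two normal derivatives of the data and coefficients, whereas \cite{WZ} asks for one, together with conormal derivatives.
\end{remark}

\subsection{Main result II: global existence}
Let $\Psi(y):=1-e^{-\sqrt\beta y}$ and $\rho:=(1+y)^\gamma$.

\begin{theorem}[Global Sobolev and Gevrey solutions]\label{T2}
Let $a\in[\frac14,1)$ and
\[
b:=\max\{1-3a,0\}.
\]
Fix $s\ge21$, $\gamma\ge4$, $\sigma_0,\beta,M>0$, $\vec e\in\R^{d-1}$ and $\epsilon\in(0,1)$. There are $\alpha_0$ and $C$ with the following property. Let $\alpha\ge\alpha_0$, and let $w_0:=u_0-\Psi\vec e$ be $\mathscr F_0$-measurable with
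\[
\|w_0\|_{H^3_\rho(\G^{b,s}_{\sigma_0})}\le M,\qquad w_0|_{y=0}=\py^2w_0|_{y=0}=0 .
\]
Then \eqref{RD} has a pathwise solution $(u,\tau)$ with $\PP\{\tau=\infty\}\ge1-\epsilon$ and
\begin{equation}\label{decay}
\big\|e^{\frac14\alpha^2t|\nabla|^a}(u(t)-\U(t)\Psi\vec e\,)\big\|_{H^3_\rho(\G^{b,s-7}_{3\sigma_0/4})}\le Ce^{-\alpha^2t/8},\qquad t<\tau .
\end{equation}
Let $r(t)\ge\alpha^2t/4$ be the explicit process \eqref{r}. The solution is unique on $[0,\tau)$ among those for which $e^{r(t)|\nabla|^a}(u-\U\Psi\vec e\,)$ is continuous in the space appearing in \eqref{decay}.
\end{theorem}

For $a\ge\frac13$ the data lie in a Sobolev space, and the solution is Gevrey-$1/a$ at every positive time. At $a=\frac12$ this replaces the Gevrey-2 hypothesis of \cite{WZ}. At $a=\frac14$ it gives Gevrey-4 solutions of the nonlinear equation. We require more normal regularity and decay than \cite{WZ}, and we have not optimized $s$ or $\gamma$.

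The restriction $a\ge\frac14$ is already needed for the linearized problem of \cite{WZ},
\begin{equation}\label{lin}
\dd u+(u_s\partial_xu+v_u\py u_s-\py^2u)\dd t=\alpha|\partial_x|^au\,\dd B_t,\qquad u|_{y=0}=0,
\end{equation}
which we pose on $\mathbb T\times\R_+$. The following is a direct consequence of \cite{DK}.

\begin{prop}\label{P3}
There is a smooth shear flow $u_s$ solving the heat equation with the following property. Let $0\le a<\frac14$ and $\alpha\in\R$, or let $a=\frac14$ and $|\alpha|$ be small. Then for some $\sigma>0$, almost surely, the solution map of \eqref{lin} is unbounded from $H^j_\rho(\G^{1/4,s}_\sigma)$ to $L^\infty(0,T;L^2)$ for all $j,s$ and $T>0$.
\end{prop}

\begin{remark}
We do not know whether $b=1-3a$ is optimal for $\frac14\le a<\frac13$. In particular, we neither prove nor disprove Sobolev wellposedness in that range.
\end{remark}

\section{A priori estimates}\label{S4}
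In this section and the next, $h:=p/2$ and $b:=\frac12-h\le h$.

\subsection{The homogenized equation}
We partition $\Omega$ into $\mathscr F_0$-measurable sets and stop the outflow. We may then assume that $\|w_0\|_{Y^2_{\sigma_0,\gamma_0}}\le M$, and that $\|U\|_{\G_{\sigma_0}}+\|\nabla P\|_{\G_{\sigma_0}}\le M$ up to a positive stopping time $\tau_{\rm out}\le1\wedge(16\gamma_0)^{-1}$. Constants $C_M$ depend on $M$ and the fixed parameters.

Both terms in the bracket of \eqref{us} solve the heat equation and vanish at $y=0$, and the bracket equals $\psi-1$ at $t'=t$. Hence
\[
\dd u^s=(\py^2u^s-\nabla P-\psi U\cdot\nabla U)\dd t+\psi\overline\F(U)\dd W,\qquad u^s|_{y=0}=0 .
\]
Since $\int_0^tyr^{-3/2}e^{-y^2/4r}\dd r\le Ce^{-y^2/8t}$, we also have
\begin{equation}\label{usb}
\|\py^j(u^s-U)(t,\cdot,y)\|_{\G_{\sigma_0}}\le C_Me^{-\frac54\gamma_0y^2},\qquad j=0,1,2,\quad t\le\tau_{\rm out}.
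\end{equation}
The function $w=u-u^s$ must solve
\begin{equation}\label{weq}
\dd w=(\py^2w-f(w))\dd t+G(w)\dd W,\qquad w|_{y=0}=0,\qquad w(0)=w_0,
\end{equation}
where
\begin{gather*}
f(w):=Q_<(w,w)+Q(u^s,w)+f(0),\qquad f(0):=N(u^s)-\psi U\cdot\nabla U,\\
G(w):=\F(u^s+w)-\psi\overline\F(U).
\end{gather*}
Both $f(w)$ and $G(w)$ vanish at $y=0$.

We may increase $\sigma_1$ so that $\sigma_1>c_p\sigma_0$. Fix $\delta>0$ with $10\delta\le\sigma_0-\sigma_1$ and $\delta\le\sigma_1-c_p\sigma_0$. We use the weights
\[
\rho=e^{\gamma y^2},\quad\gamma\in[\gamma_1,\gamma_0],\qquad m=\exp\Big(\sigma(1+|\xi|^p)+\frac{\delta|\xi|^b}{1+y}\Big).
\]
Call $m$ \emph{high} if $\sigma\in[\sigma_0-3\delta,\sigma_0-2\delta]$, and \emph{low} if $\sigma\in[\delta,2\delta]$. Put $g_i:=C\jb\zeta^4e^{(\sigma_i-\delta)|\zeta|^p}$ for $i=0,1$, so that $|c|_{g_i}\le C\|c\|_{\G_{\sigma_i}}$. By Lemma \ref{Lw}, a high weight is $(1,g_0)$-admissible and $(\chi_<,g_1)$-admissible, and a low weight is $(1,g_1)$-admissible. By \eqref{usb}, $K(u^s)\le C_M$ and $\|f(0)\|_1+\|\py f(0)\|_1\le C_M$ in all these cases.

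For a parameter $A\ge1$, our energy is $\|\T z\|_0^2$, where
\[
\T z:=\big(A\jb\nabla z,\ q,\ \py z,\ \jb\nabla^{-1}\py^2z\big),\qquad q:=\nabla\cdot\py z .
\]

\subsection{Estimates of the nonlinear terms}
\begin{lemma}[Convection terms]\label{Lc}
Let $m$ be $(\chi,g)$-admissible, let $u$ and $z$ vanish at $y=0$, and write $K=K(u)$. Then
\begin{multline*}
|\jb{Q_\chi(u,z),z}_1|+|\jb{\nabla\cdot\py Q_\chi(u,z),q}_0|\\
\le CK\|\T z\|_h^2+C\|\py\T z\|_0\big(K\|\T z\|_0+|U|_g\|y\T z\|_0\big).
\end{multline*}
\end{lemma}
\begin{proof}
All products below carry the symbol $\chi$. Since $1-h-2b=h$, Lemma \ref{Lp}(d) with $f=\nabla\cdot z$ gives
\begin{equation}\label{key}
\|v_z\py u\|_{1-h}+\|v_z\py^2u\|_{1-h}\le CK(\|z\|_{1+h}+\|q\|_h)\le CK\|\T z\|_h .
\end{equation}
Consider the four terms of $\jb{Q_\chi(u,z),z}_1$. We bound $u\cdot\nabla z$ by Lemma \ref{Lp}(e). We bound $v_u\py z$ and $z\cdot\nabla u$ by Lemma \ref{Lp}(a) and \eqref{vu}, placing the factor $y$ on $z$. The last term is at most $\|v_z\py u\|_{1-h}\|z\|_{1+h}$, and \eqref{key} applies.

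Write $u'=\py u$ and $z'=\py z$. In the expansion of $\nabla\cdot\py Q$, the two terms $\pm u'\cdot\nabla(\nabla\cdot z)$ cancel, and we get
\begin{align*}
\nabla\cdot\py Q={}&u\cdot\nabla q+\nabla\cdot(v_z\py^2u)+\big[v_u\py q+\nabla v_u\cdot\py^2z+2\partial_iu_j\partial_jz'_i\big]\\
&+\big[2\partial_iu'_j\partial_jz_i+z\cdot\nabla(\nabla\cdot u')-(\nabla\cdot u)q-(\nabla\cdot u')(\nabla\cdot z)\big].
\end{align*}
Pair this with $q$. The first term is handled by Lemma \ref{Lp}(e). The second contributes at most $\|v_z\py^2u\|_{1-h}\|q\|_h$. The functions $\py q$, $\py^2z$ and $\nabla z'$ are controlled by $\py\T z$, so the first bracket contributes at most $C\|\py\T z\|_0(K\|q\|_0+|U|_g\|yq\|_0)$. The second bracket has $\|\cdot\|_0$-norm at most $CK\|\T z\|_0$.
\end{proof}

\begin{lemma}[Force terms]\label{Lf}
Let $w,\tilde w$ vanish at $y=0$ and have norm at most $M+1$ in $Y^2_{\sigma_1,\gamma}$. Suppose that $m$ is low, or that $m$ is high and $\tilde w=0$. Then $z:=w-\tilde w$ and $G_1:=G(w)-G(\tilde w)$ satisfy
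\begin{equation}\label{noise}
\|\T G_1\|_0\le C_M\big(\|\T z\|_h+A^{-1}\|\py\T z\|_0\big),
\end{equation}
with $C_M$ independent of $A$. Moreover, $\|\T G(0)\|_0\le C_MA$.
\end{lemma}
\begin{proof}
Set
\[
\|c\|_{(g)}:=\sup_y|c|_g+\sum_{j=1}^2\big\|\rho|\py^jc|_g\big\|_{L^2_y},\qquad[z]:=\|z\|_1+\|\py z\|_1+\|\py^2z\|_{-1}.
\]
Since $\sup_y|\py c|_g\le C\|c\|_{(g)}$, the first expression is an algebra norm up to a constant. If $m$ is $(\chi,g)$-admissible and $z|_{y=0}=0$, then
\begin{equation}\label{mod}
\|(cz)_\chi\|_1\le C\|c\|_{(g)}\|z\|_1,\qquad[(cz)_\chi]\le C\|c\|_{(g)}[z].
\end{equation}
This follows from Lemma \ref{Lp}(a), and from part (b) for the term $(\py^2c)\,z=(\py^2c)\,\py^{-1}\py z$.

Let $F$ be the increment of the power series in $\F$. If $m$ is low, then $F=cz$ for a matrix $c$ with $\|c\|_{(g_1)}\le C_M$. If $m$ is high, then $F=\sum_{j\ne0}c_jw^j$ with
\[
c_j=\sum_{k\ge j}\binom kja_k(u^s)^{k-j},\qquad\sum_j\|c_j\|_{(g_0)}R^{|j|}\le C_{M,R}\quad\text{for all }R .
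\]
The decomposition $f_1f_2=(f_1f_2)_<+(f_2f_1)_<$, together with \eqref{mod} and induction, gives $[w^j]\le|j|(C\|w\|_{(g_1)})^{|j|-1}[w]$, and likewise for $\|\cdot\|_1$. In both cases, therefore, $\|F\|_1\le C_M\|z\|_1$ and $[F]\le C_M[z]$. Now
\[
\|\T F\|_0\le A\|F\|_1+C[F],\qquad A\|z\|_1\le\|\T z\|_0,\qquad[z]\le C\|\T z\|_0+A^{-1}\|\py\T z\|_0 ,
\]
which proves \eqref{noise} for $F$.

Since $\mathbb G$ is scalar in the velocity index,
\[
\nabla\cdot\py(\mathbb G|\nabla|^az)=\mathbb G|\nabla|^aq+\nabla\mathbb G\cdot|\nabla|^a\py z+\nabla\cdot(\py\mathbb G\,|\nabla|^az).
\]
As $a\le h$, Lemma \ref{Lp}(a),(b) give $\|\T(\mathbb G|\nabla|^az)\|_0\le C\|\T z\|_h$.

Finally, $\|G(0)\|_{(g_0)}\le C_M$ by \eqref{usb}, and $G(0)\to0$ as $y\to\infty$. Since $\rho(y)/\rho(y')\le e^{-\gamma(y'-y)^2}$ for $y'\ge y$, integration from infinity gives $\|\rho|G(0)|_{g_0}\|_{L^2_y}\le C_M$. The last claim follows.
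\end{proof}

\subsection{The energy estimate}
Let $\RR_n$ be the Fourier multiplier $1_{|\xi|\le n}$, and let $\RR$ be some $\RR_n$ or the identity.

\begin{prop}\label{Pe}
There are constants $A,\lambda,\Lambda$, depending only on $M$ and the fixed parameters, with the following property. Let $\tau\le\tau_{\rm out}$ be a stopping time and $K\ge1$ a progressively measurable process, with $\Lambda\tau\le\gamma_0-\gamma_1$ and $\lambda\int_0^\tau K^2\dd t\le\delta$. Put
\[
\gamma(t)=\gamma_0-\Lambda t,\qquad\sigma(t)=\sigma(0)-\lambda\int_0^tK^2\dd t',\qquad\sigma(0)\in\{\sigma_0-2\delta,\,2\delta\}.
\]
Suppose that $z=\RR z$ solves
\[
\dd z=(\py^2z-\RR\mathcal Q-f)\dd t+(\RR G_1+G_2)\dd W,
\]
where $z,f,G_1,G_2$ vanish at $y=0$ and $G_1$ satisfies \eqref{noise}. Suppose that $\mathcal Q$ is a sum of at most two terms $Q_\chi(u,z)$ as in Lemma \ref{Lc}, with $K(u)\le K$ and $|U|_g\le C_M$. If $\sup_t\|\T z\|_0$ and the time integral on the left below are a.s.\ finite, then
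\begin{multline}\label{en}
\E\sup_{t\le\tau}\|\T z\|_0^2+\E\int_0^\tau\big(K^2\|\T z\|_h^2+\|\py\T z\|_0^2+\|y\T z\|_0^2\big)\dd t\\
\le C_M\E\|\T z(0)\|_0^2+C_M\E\int_0^\tau S\,\dd t,
\end{multline}
where $S:=\|f\|_1^2+\|\py f\|_1^2+\|\T G_2\|_0^2$.
\end{prop}
\begin{proof}
Apply the It\^o formula to $\|\T z\|_0^2$. The multiplier $\RR$ is an orthogonal projection that commutes with $\T$. For the first two components of $\T z$, use Lemma \ref{Lc} and \eqref{heat} with zero source; note that $z=\py q=0$ at $y=0$. For the last two, use \eqref{heat} and the following consequence of \eqref{crude}:
\begin{equation}\label{cr2}
\|\mathcal Q\|_0+\|\py\mathcal Q\|_{-1}\le CK\|\T z\|_0+C_M\|y\T z\|_0 .
\end{equation}
Since $b\le h$ and $\jb\xi^{2h}\le1+|\xi|^p$, we obtain, with $\tilde G=\RR G_1+G_2$,
\begin{align*}
&\dd\|\T z\|_0^2+\big(\tfrac12\|\py\T z\|_0^2+2\lambda K^2\|\T z\|_h^2+2\Lambda\|y\T z\|_0^2\big)\dd t\\
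&\qquad\le C_{M,A}\big(K^2\|\T z\|_h^2+\|y\T z\|_0^2+S\big)\dd t+\|\T\tilde G\|_0^2\dd t+2\jb{\T z,\T\tilde G\,\dd W}_0 .
\end{align*}
After localization, the Burkholder--Davis--Gundy inequality bounds the expected supremum of the martingale by $\frac14\E\sup\|\T z\|_0^2+C\E\int\|\T\tilde G\|_0^2\dd t$, with an absolute constant $C$. By \eqref{noise}, we can first choose $A$ so large that the resulting multiple of $\|\py\T z\|_0^2$ is absorbed. We then choose $\lambda$ and $\Lambda$ large, and remove the localization by Fatou's lemma.
\end{proof}

\section{Local existence for general multiplicative noises}\label{S5}
\subsection{The approximation scheme}
Consider
\begin{equation}\label{wn}
\dd w_n=(\py^2w_n-\RR_nf(w_n))\dd t+\RR_nG(w_n)\dd W,\qquad w_n|_{y=0}=0,\quad w_n(0)=\RR_nw_0 .
\end{equation}
Write $Y^j:=Y^j_{\sigma_1,\gamma(t)}$. Tangential derivatives are bounded on the range of $\RR_n$. On that range, $\RR_nG$ is locally Lipschitz in $Y^2$, and $\RR_nf$ is locally Lipschitz from $Y^2$ to $Y^1$ except for the linear term $-\RR_n(y(\nabla\cdot U)\py w)$. For $\Lambda\ge C_M$, this term is absorbed by the term $\Lambda\|yw\|_{Y^2}^2$ that the decreasing weight adds to the energy inequality of the heat equation.

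The usual truncation and Picard iteration therefore give a unique solution $w_n=\RR_nw_n$ in $C_tY^2\cap L^2_tY^3$, with $yw_n\in L^2_tY^2$, for as long as its $Y^2$ norm stays bounded. Set
\[
\Phi_t(w):=\sup_{t'\le t}\|w\|_{Y^2}+\Big(\int_0^t\|w\|_{Y^3}^2\dd t'\Big)^{1/2},\qquad\tau_n:=T\wedge\tau_{\rm out}\wedge\inf\{t:\Phi_t(w_n)\ge M+1\}.
\]
Since $\rho$ increases, $\sup_y\rho^2|c|_g^2\le2\|\rho|c|_g\|_{L^2}\|\rho|\py c|_g\|_{L^2}$. Hence, on $[0,\tau_n]$,
\[
1+K(u^s)+K(w_n)\le K_n:=C_M(1+\|w_n\|_{Y^3})^{1/2},\qquad\int_0^{\tau_n}K_n^2\dd t\le C_M\sqrt T .
\]
Here $K(w_n)$ is computed with $g_1$. We fix a deterministic $T>0$ so small that Proposition \ref{Pe} applies with $K=K_n$ on $[0,\tau_n]$, and with $K=K_n+K_{n+1}$ on $[0,\tau_n\wedge\tau_{n+1}]$.

\subsection{Proof of Theorem \ref{T1}}
\textbf{Step I. Uniform bounds.} Apply Proposition \ref{Pe} to $z=w_n$ with the high weight, taking
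\[
\mathcal Q=Q_<(w_n,w_n)+Q(u^s,w_n),\quad f=\RR_nf(0),\quad G_1=G(w_n)-G(0),\quad G_2=\RR_nG(0).
\]
The left side of \eqref{en} is then at most $C_M$. By \eqref{cr2} and \eqref{noise}, in the high norms,
\begin{equation}\label{src}
\E\int_0^{\tau_n}\big(\|f(w_n)\|_0^2+\|\py f(w_n)\|_{-1}^2+\|\T G(w_n)\|_0^2\big)\dd t\le C_M .
\end{equation}

\textbf{Step II. Differences.} Let $z_n=w_{n+1}-w_n$. It satisfies the hypotheses of Proposition \ref{Pe} with the low weight, $\RR=\RR_{n+1}$, and
\begin{gather*}
\mathcal Q=Q\big(u^s+\tfrac12(w_n+w_{n+1}),z_n\big),\qquad G_1=G(w_{n+1})-G(w_n),\\
(f,\,G_2,\,z_n(0))=(\RR_{n+1}-\RR_n)(f(w_n),\,G(w_n),\,w_0).
\end{gather*}
For $|\xi|>n$, a low weight times $\jb\xi^2$ is at most $Ce^{-(\sigma_0-7\delta)n^p}$ times a high weight. By \eqref{src}, the right side of \eqref{en} is at most $C_Me^{-2(\sigma_0-7\delta)n^p}$.

The frequencies of $z_n$ are at most $n+1$, and $m\ge1$. So $d_n:=\Phi_{\tau_n\wedge\tau_{n+1}}(z_n)$ satisfies
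\[
\E d_n\le C_Mn\,e^{\sigma_1(n+1)^p-(\sigma_0-7\delta)n^p}\le C_Me^{-\delta n^p}.
\]
In particular, $\sum_nd_n<\infty$ almost surely.

\textbf{Step III. The limit.} Fix a sample point. Choose $N$ with $\sum_{n\ge N}d_n<\frac12$, and then $t_0\in(0,\tau_N)$ with $\Phi_{t_0}(w_N)<M+\frac12$. Lemma \ref{Lt} gives $\tau_n>t_0$ for all $n\ge N$. Hence the stopping time $\tau:=\inf_n\tau_n$ is a.s.\ positive, and $w_n$ converges a.s.\ in the norm $\Phi_\tau$ to an adapted process $w$.

The terms $\RR_nf(w_n)$ and $\RR_nG(w_n)$ converge to $f(w)$ and $G(w)$ in $L^2_{x,y}$, uniformly on $[0,\tau]$. Thus $w$ solves \eqref{weq}, and $u=u^s+w$ is the required solution.

\textbf{Step IV. Uniqueness.} Let $w,\tilde w$ be two solutions. After decreasing $\sigma_0,\gamma_0$ in the weights, and choosing $\sigma_1,\gamma_1,\delta$ accordingly, we may assume that both have the stated regularity for a radius and weight larger than $\sigma_0,\gamma_0$. Let $\tau'$ be the infimum of the times at which they differ, and suppose that $\tau'<\tau\wedge\tilde\tau$ with positive probability.

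Restrict to an $\mathscr F_{\tau'}$-measurable event on which both norms at time $\tau'$ are at most $M$. Restart the weights at $\tau'$, and stop as in the definition of $\tau_n$. Proposition \ref{Pe}, with the low weight and $\RR$ the identity, applies to $w-\tilde w$ with zero right-hand side. So the solutions agree up to a time larger than $\tau'$, a contradiction. \qed

\section{Probabilistic global existence for tangential random diffusion}\label{S6}
In this section $p=a$, $b=\max\{1-3a,0\}$, $\rho=(1+y)^\gamma$ and $\mu:=|\xi|^a$. We will use
\begin{equation}\label{exps}
b\le\tfrac14\le a,\qquad-b\le3a-1,\qquad-a\le3a-1 .
\end{equation}
Assume that $\alpha^2\ge8\beta+1$. No constant below depends on $\alpha$ or on the viscosity $\nu\in[0,1]$.

\subsection{The random multiplier}
Write $u=\U(\Psi\vec e+w)$. We have $\Psi''=\beta(\Psi-1)$, and $Q_<(u,\Psi\vec e\,)=0$ because $\Psi$ does not depend on $x$. By the It\^o formula, \eqref{RD} is the case $\nu=0$ of
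\begin{equation}\label{wnu}
\dd w=\big(\py^2w+\nu\Delta_xw-(\beta+\alpha^2|\nabla|^a)w-Q_<(u,w)\big)\dd t+\alpha|\nabla|^aw\,\dd B_t,\qquad w|_{y=0}=0 .
\end{equation}

Choose $R$ with $4e^{-R/4}\le\epsilon$. Put $L_j:=R+8\log(1+j)$ and
\begin{equation}\label{r}
\varsigma(t):=\inf_{j\in\mathbb N}\Big(2^{-j}L_j+\frac{2^j\alpha^2t}8\Big),\qquad r(t):=\varsigma(t)+\frac{\alpha^2t}4-\alpha B_t ,
\end{equation}
where $j$ starts at $0$. The function $\varsigma$ is continuous, concave and nondecreasing, and $\varsigma(0)=0$. Let $\tau_*:=\inf\{t:\alpha B_t>\varsigma(t)\}$.

The process $\alpha B_t$ crosses the $j$-th line in \eqref{r} with probability $e^{-L_j/4}=e^{-R/4}(1+j)^{-2}$. Hence $\PP\{\tau_*=\infty\}\ge1-\epsilon/2$, and $\tau_*>0$ a.s.\ by Blumenthal's zero--one law. For $t\le\tau_*$,
\begin{equation}\label{Ub}
r(t)\ge\alpha^2t/4,\qquad\U(t)\le e^{R-\alpha^2t/4}.
\end{equation}

The majorant $\varsigma$ initially grows too fast for the dissipation. We compensate with
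\[
\ell(t,\xi):=\int_0^t\big(\varsigma'\mu-\tfrac14\alpha^2(\mu^2+\mu)\big)_+\dd t'=\max_{t'\le t}\big(\varsigma(t')\mu-\tfrac14\alpha^2t'(\mu^2+\mu)\big),
\]
where the equality holds by concavity. With $j=\lfloor\log_2\max(\mu,1)\rfloor$, we have
\[
\varsigma(t')\mu\le2L_j+\tfrac18\alpha^2t'(\mu^2+\mu).
\]
So $0\le\ell\le2L_j$, and every maximizer satisfies $\alpha^2t'(\mu^2+\mu)\le16L_j$ and $\varsigma(t')\mu\le4L_j$. It follows that $|\mu\,\partial_\mu\ell|\le8L_j$. Therefore
\[
e^\ell+|\xi||\nabla_\xi\ell|\le C_R\jb\xi^{1/8}\qquad\text{for all }t\ge0 .
\]

Define
\[
\Gamma(t,\xi):=\jb\xi^{s'}\exp\big(r(t)\mu-\ell(t,\xi)+\sigma|\xi|^b-\kappa t\big),
\]
for one of two choices of $(\chi,s',\sigma,\kappa)$:
\[
\text{\emph{high}: }\big(\chi_<,\ s-3,\ \tfrac45\sigma_0,\ \tfrac18\alpha^2\big),\qquad\text{\emph{low}: }\big(1,\ 0,\ \tfrac12\sigma_0,\ \tfrac14\alpha^2\big).
\]
The norms $\|\cdot\|_k$ now use $m=\exp(\theta|\xi|^b/(1+y))$ with $\theta=\sigma_0/5$. We take
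\[
g=C\jb\zeta^4\exp\big(r(t)|\zeta|^a+\tfrac34\sigma_0|\zeta|^b\big).
\]
Let $t\le\tau_*$. Since $c_b\le\frac58$, Lemma \ref{Lw} shows that $m$ is $(1,g)$-admissible, that $m\Gamma$ and $\Gamma_+:=e^{\theta|\xi|^b}\Gamma$ are $(\chi,g)$-admissible, and that
\begin{equation}\label{tw}
e^{\theta|\zeta|^b}\jb\eta^{1-a}\Big|\chi(\zeta,\eta)\frac{\Gamma(\zeta+\eta)}{\Gamma(\eta)}-1\Big|\le g(\zeta).
\end{equation}

Suppose that $z$ vanishes at $y=0$ and solves
\begin{equation}\label{zeq}
\dd z=\big(\py^2z+\nu\Delta_xz-(\beta+\alpha^2|\nabla|^a)z-Q_\chi(u,z)+f\big)\dd t+\alpha|\nabla|^az\,\dd B_t .
\end{equation}
By the It\^o formula, $Z:=\Gamma z$ satisfies
\begin{equation}\label{Zeq}
\partial_tZ+DZ-\py^2Z+\Gamma Q_\chi(u,z)=\Gamma f,
\end{equation}
where $D$ is the Fourier multiplier
\[
D=\tfrac12\alpha^2\mu^2+\tfrac34\alpha^2\mu+\beta+\kappa+\nu|\xi|^2-\min\{\varsigma'\mu,\tfrac14\alpha^2(\mu^2+\mu)\}.
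\]
The minimum has derivative at most $\frac14\alpha^2(2\mu+1)$ in $\mu$, and $\big||\zeta+\eta|^a-|\eta|^a\big|\le C\jb\zeta\jb\eta^{a-1}$. Hence, with $\xi=\zeta+\eta$,
\begin{equation}\label{Db}
D\ge\tfrac18\alpha^2\jb\xi^{2a}+\nu|\xi|^2,\qquad|D(\xi)-D(\eta)|\le C\jb\zeta^2\jb\eta^{-1}D(\xi)^{1/2}D(\eta)^{1/2}.
\end{equation}

\subsection{The linear estimate}
Let $\mathcal X^j$ be the space with norm $\sum_{i\le j}\|\rho\jb\nabla^{j-i}\py^iX\|_{L^2}$.

\begin{prop}\label{Pl}
For every $K_0$ there is $\alpha_0$ such that the following holds for $\alpha\ge\alpha_0$ and $\nu\in(0,1]$, up to any stopping time not exceeding $\tau_*$. Let $u$ be adapted, with $u|_{y=0}=0$ and $\nabla U=0$. Assume that $\omega:=\py u$ satisfies
\begin{equation}\label{om}
\dd\omega=(\py^2\omega-u\cdot\nabla\omega+\mathsf d)\dd t+\alpha\,\mathsf n\,\dd B_t,\qquad K_3(u)+|\mathsf d|_*+|\mathsf n|_*\le K_0 .
\end{equation}
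Let $z$ solve \eqref{zeq}, with $\Gamma_+z\in C_t\mathcal X^3\cap L^2_t\mathcal X^4$ and $z=\py^2z=f=0$ at $y=0$. Then there are a continuous adapted process $E$ and a local martingale $\mathcal M$ such that
\begin{gather}
\sum_{j\le3}\|\py^jZ\|_{-3}^2\le CE,\qquad E(0)\le C\sum_{j\le3}\|\py^jZ(0)\|_0^2,\label{Eb}\\
\dd E\le C\sum_{j\le2}\|\py^j\Gamma f\|_0^2\,\dd t+\dd\mathcal M .\label{dE}
\end{gather}
The constants in \eqref{Eb} are absolute.
\end{prop}

\begin{proof}
Constants in this proof may depend on $K_0$.

\textbf{Step I. The good unknown.} Put $\mathcal L:=\partial_t+D+u\cdot\nabla-\py^2$. We rewrite \eqref{Zeq} as
\[
\mathcal LZ+\omega v_Z=\mathsf R+\Gamma f,\qquad\mathsf R:=u\cdot\nabla Z+\omega v_Z-\Gamma Q_\chi(u,z).
\]
By \eqref{tw}, the differences $u\cdot\nabla Z-\Gamma(u\cdot\nabla z)_\chi$ and $\omega v_Z-\Gamma(\omega v_z)_\chi$ are of tangential order $a$ in $Z$. Applying Lemma \ref{Lp}(a),(b) to these and to the other two terms of $Q_\chi$, we get
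\begin{equation}\label{Rb}
\|\mathsf R\|_{-a}\le C(\|Z\|_0+\|\py Z\|_{-a}).
\end{equation}
Following \cite{DG,LMY}, let $H$ solve
\[
\mathcal LH+\omega\cdot\nabla\py^{-1}H=\nabla\cdot Z,\qquad\py H|_{y=0}=0,\qquad H(0)=0 .
\]
This problem is linear and uniformly parabolic, because $\nu>0$. By Lemma \ref{Lp}, its transport terms are of first order in our norms. It therefore has a unique adapted solution, continuous in $\|\cdot\|_2$, with $\|H\|_3+\|\py^2H\|_1$ square integrable in time.

Set $\phi:=\py^{-1}H$ and $\Theta:=Z-\omega\phi$. Integration in $y$ gives $\mathcal L\phi=-v_Z$. Since $\phi$ is absolutely continuous in time, \eqref{om} and the product rule yield
\begin{gather}
\dd\Theta+(D+u\cdot\nabla-\py^2)\Theta\,\dd t=\big(\mathsf R+\Gamma f-\mathsf d\phi+2H\py\omega-[D,\omega]\phi\big)\dd t-\alpha\,\mathsf n\phi\,\dd B_t,\label{Th}\\
\mathcal LH=\nabla\cdot\Theta+(\nabla\cdot\omega)\phi .\label{Heq}
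\end{gather}
The term $\omega v_Z$ has cancelled, and $\Theta|_{y=0}=0$. Define
\begin{align*}
E&:=\|\Theta\|_0^2+\alpha^2\|H\|_{2a-1}^2+\sum_{j=1}^3\|\py^jZ\|_{-j}^2,\\
\D&:=\|D^{1/2}\Theta\|_0^2+\alpha^2\|D^{1/2}H\|_{2a-1}^2+\sum_{j=1}^3\|D^{1/2}\py^jZ\|_{-j}^2 .
\end{align*}
We have $\|Z\|_{-1}\le\|\Theta\|_0+C\|H\|_{-1}\le2\sqrt E$ for $\alpha$ large, and $H(0)=0$. This proves \eqref{Eb}.

\textbf{Step II. Consequences of the dissipation.} By \eqref{Db},
\[
\|\Theta\|_a+\sum_{j=1}^3\|\py^jZ\|_{a-j}\le\frac C\alpha\sqrt\D,\qquad\|H\|_{3a-1}\le\frac C{\alpha^2}\sqrt\D .
\]
Lemma \ref{Lp}(c) and \eqref{exps} give
\begin{equation}\label{phi}
\|\omega\phi\|_0+\|\mathsf d\phi\|_0+\|\mathsf n\phi\|_0\le C\|H\|_{-b}\le C\alpha^{-2}\sqrt\D .
\end{equation}
Also $\|H\|_{-a}\le C\alpha^{-2}\sqrt\D$. From $Z=\Theta+\omega\phi$ we deduce
\begin{equation}\label{Zb}
\|Z\|_0\le C\alpha^{-1}\sqrt\D,\qquad\|\py Z\|_{-a}\le\|\py\Theta\|_0+C\alpha^{-2}\sqrt\D .
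\end{equation}

\textbf{Step III. The energy inequality.} Apply the It\^o formula to $E$. The multiplier $D$ contributes $-2\D$. By \eqref{heat} and $b\le a$, the viscous terms in \eqref{Th} and \eqref{Heq} contribute at most $-\|\py\Theta\|_0^2+C\alpha^{-2}\D$.

For the other terms of \eqref{Th}, Lemma \ref{Lp} and \eqref{Db}, \eqref{Rb}, \eqref{phi}, \eqref{Zb} give
\begin{align*}
|\jb{u\cdot\nabla\Theta,\Theta}_0|&\le C\alpha^{-2}\D,\\
|\jb{\mathsf R-\mathsf d\phi+2H\py\omega,\Theta}_0|&\le C\big(\alpha^{-1}\sqrt\D+\|\py\Theta\|_0\big)\alpha^{-1}\sqrt\D,\\
|\jb{[D,\omega]\phi,\Theta}_0|&\le C\|D^{1/2}H\|_{-1}\|D^{1/2}\Theta\|_0\le C\alpha^{-1}\D .
\end{align*}
The It\^o correction is $\alpha^2\|\mathsf n\phi\|_0^2\le C\alpha^{-2}\D$, by \eqref{phi}. For \eqref{Heq},
\begin{align*}
\alpha^2|\jb{\nabla\cdot\Theta,H}_{2a-1}|&\le\alpha^2\|\Theta\|_a\|H\|_{3a-1}\le C\alpha^{-1}\D,\\
\alpha^2|\jb{(\nabla\cdot\omega)\phi-u\cdot\nabla H,H}_{2a-1}|&\le C\alpha^2\|H\|_{3a-1}^2\le C\alpha^{-2}\D .
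\end{align*}
For $\py^jZ$ with $j=1,2,3$, we use \eqref{Zeq} and \eqref{heat}. Estimate \eqref{crude}, with the weight $m\Gamma$, gives
\[
\|\py^{j-1}\Gamma Q_\chi(u,z)\|_{-j}^2+\|\py^jZ\|_{b-j}^2\le C\Big(\|Z\|_0^2+\sum_{i=1}^3\|\py^iZ\|_{a-i}^2\Big)\le C\alpha^{-2}\D .
\]
Summing these bounds, we obtain
\[
\dd E+(2-C\alpha^{-1})\D\,\dd t\le C\sum_{j\le2}\|\py^j\Gamma f\|_0^2\,\dd t-2\alpha\jb{\mathsf n\phi,\Theta}_0\,\dd B_t .
\]
This is \eqref{dE} for $\alpha$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Define
\[
\Phi_t(w):=e^{-\alpha^2t/8}\big\|e^{r(t)|\nabla|^a}w(t)\big\|_{H^3_\rho(\G^{b,s-7}_{3\sigma_0/4})}.
\]
The constant $L>2M$ is chosen in Step II.

\textbf{Step I. Approximate solutions.} Let $w$ solve \eqref{wnu}, with $\Phi_t(w)\le2L$ and $t\le\tau_*$. Then $\omega=\py u$ satisfies
\[
\dd\omega=(\py^2\omega+\nu\Delta_x\omega-\py N(u))\dd t+\alpha(1+|\nabla|^a)\omega\,\dd B_t .
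\]
The norm $|\cdot|_g$ involves $12$ Sobolev derivatives, and $s-7\ge14$. By \eqref{Ub}, \eqref{vu} and the algebra property, \eqref{om} holds with some $K_0=K_0(L)$. After increasing $K_0$, it also holds for the average of two such solutions, even if their viscosities differ.

Take $\nu=2^{-n}$ and the high choice of $\Gamma$. Then $X=\Gamma_+w$ satisfies a uniformly parabolic equation of the form \eqref{Zeq}. Its nonlinearity vanishes at $y=0$, and \eqref{crude} gives
\[
\|\Gamma_+Q_<(u,z)\|_{\mathcal X^2}\le CK_3(u)\|\Gamma_+z\|_{\mathcal X^3}.
\]
Moreover $K_3(u)\le C(1+\|X\|_{\mathcal X^3})$ and $X(0)\in\mathcal X^3$. Picard iteration gives a unique adapted solution $w_n$ with $X\in C_t\mathcal X^3\cap L^2_t\mathcal X^4$ locally in time. By the Gronwall inequality, it continues for as long as $K_3(u)$ is bounded. It therefore exists up to
\[
\tau_n:=\tau_*\wedge\inf\{t:\Phi_t(w_n)\ge L\}.
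\]

\textbf{Step II. Uniform bounds.} Apply Proposition \ref{Pl} to $z=w_n$ with the high choice and $f=0$, and call the resulting energy $E_n$. By \eqref{Eb} and the bound on $\ell$,
\begin{equation}\label{hi}
e^{-\alpha^2t/4}\big\|e^{r|\nabla|^a}w_n\big\|^2_{H^3_\rho(\G^{b,s-49/8}_{4\sigma_0/5})}\le C_1E_n,\qquad E_n(0)\le C_1M^2,
\end{equation}
where $C_1$ does not depend on $L$. By \eqref{max},
\begin{equation}\label{tail}
\PP\Big\{\sup_{t\le\tau_n}E_n\ge x\Big\}\le C_1M^2/x,\qquad x>0 .
\end{equation}
Choose $L$ with $4C_1^2M^2/L^2\le\epsilon/2$, and then $\alpha_0=\alpha_0(K_0(L))$. The event
\[
\mathcal A_n:=\Big\{\sup_{t\le\tau_n}\Phi_t(w_n)\le L/2\Big\}
\]
has probability at least $1-\epsilon/2$.

\textbf{Step III. Convergence.} The difference $z_n=w_{n+1}-w_n$ solves \eqref{zeq} with $\chi=1$ and $\nu=2^{-n-1}$. The coefficient $u$ is the average of the two velocities, $z_n(0)=0$, and $f=-2^{-n-1}\Delta_xw_n$. For the low choice,
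\[
\sum_{j\le2}\|\py^j\Gamma f\|_0\le C2^{-n}Le^{-\alpha^2t/8}.
\]
Let $E_n'$ be the corresponding energy on $[0,\tau_n\wedge\tau_{n+1}]$. Then \eqref{max} and \eqref{dE} give $\PP\{\sup E_n'\ge2^{-n}\}\le C2^{-n}$. By \eqref{tail} and the Borel--Cantelli lemma, almost surely $\sup E_n\le n^2$ and $\sup E_n'\le2^{-n}$ for all large $n$.

Both the Sobolev index and the radius in \eqref{hi} exceed those in $\Phi_t$. H\"older's inequality in $\xi$ therefore gives, for some $\vartheta\in(0,1)$,
\[
\Phi_t(z_n)^2\le Ce^{\alpha^2t/4}(E_n')^\vartheta(E_n+E_{n+1})^{1-\vartheta}.
\]
Thus, almost surely,
\begin{equation}\label{sum}
\sum_n\ \sup_{t\le T\wedge\tau_n\wedge\tau_{n+1}}\Phi_t(z_n)<\infty\qquad\text{for every }T<\infty .
\end{equation}

Let $\tau:=\sup_N\inf_{n\ge N}\tau_n$, which is a stopping time. On each interval $[0,T\wedge\inf_{n\ge N}\tau_n]$, the sequence $w_n$ converges uniformly in the norms $\Phi_t$. The limit $w$ solves \eqref{wnu} with $\nu=0$ on $[0,\tau)$, and $\Phi_t(w)\le L$. Together with \eqref{Ub}, this gives \eqref{decay}.

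We now apply Lemma \ref{Lt} to $\varphi_n(t)=\sup_{t'\le t}\Phi_{t'}(w_n)$. Since $\varphi_n(0)\le M<L/2$, it gives $\tau>0$ a.s., as in Section \ref{S5}. Next, the event $\{\tau_*=\infty\}\cap\limsup_n\mathcal A_n$ has probability at least $1-\epsilon$. On this event, given $T$, choose $N$ such that $\mathcal A_N$ occurs and the tail of \eqref{sum} from $N$ on is less than $L/2$. The lemma gives $\tau_n>T$ for all $n\ge N$. Hence $\tau=\infty$ on this event.

\textbf{Step IV. Uniqueness.} Let $\tilde w$ be another solution in the stated class, and stop when $\Phi_t(\tilde w)$ reaches $2L$. For any $\nu\in(0,1]$, the difference $z=w-\tilde w$ solves \eqref{zeq} with $\chi=1$, $f=-\nu\Delta_xz$ and $z(0)=0$. For the low choice, $z$ has the regularity required in Proposition \ref{Pl}, by \eqref{crude} and the linear theory of Section \ref{S2}.

By \eqref{Eb}, \eqref{dE} and \eqref{max}, we have $\PP\{\sup_t\|Z\|_{-3}^2\ge x\}\le C\nu^2/x$. Since $Z$ does not depend on $\nu$, it vanishes. In particular, $\Phi_t(\tilde w)$ does not reach $2L$ before $\tau$. \qed

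\subsection{Proof of Proposition \ref{P3}}
Let $u_s$ solve the Dirichlet heat equation, with an initial profile in $C_c^\infty(0,\infty)$ that equals a strictly concave parabola near one of its local maxima. We use the following statement, from the first main theorem of \cite{DK}. There are $c_0,c_1,c_2>0$ such that, for all large integers $k$, equation \eqref{lin} with $\alpha=0$ has a solution $e^{ikx}u_k(t,y)$ satisfying
\[
\|u_k(0)\|_{H^j_{\exp y}}\le C_jk^{j/2}\quad(j\ge3),\qquad\|u_k(t)\|_{L^2}\ge c_0e^{c_1t\sqrt k}\quad(0\le t\le c_2k^{-1/4}).
\]
Multiplying this solution by $\exp(\alpha k^aB_t-\frac12\alpha^2k^{2a}t)$ gives a solution of \eqref{lin}. At $t_k=c_2k^{-1/4}$ we have $B_{t_k}\to0$, so the logarithm of its $L^2$ norm is at least
\[
\big(c_1c_2-\tfrac12c_2\alpha^2k^{2a-1/2}-o(1)\big)k^{1/4}.
\]
If $a<\frac14$, or if $a=\frac14$ and $\alpha^2<c_1$, this exceeds $\frac13c_1c_2k^{1/4}$ for large $k$. The logarithm of the initial norm is at most $\sigma k^{1/4}+O(\log k)$. It suffices to take $\sigma<\frac13c_1c_2$. \qed

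\appendix
\section{Proof of auxiliary estimates}
\subsection{Proof of Lemma \ref{Lw}}
Let $\xi=\zeta+\eta$. Where $\chi\ne1$ we have $|\eta|\le|\zeta|$, so $\jb\eta^{1-p}|\chi-1|\le\jb\zeta$. The weight is a product of four factors $m_i$. If
\[
\jb\eta^{1-p}|m_i(\xi)/m_i(\eta)-1|\le g_i(\zeta)
\]
on the support of $\chi$, then the product satisfies the same bound with $\prod_i(1+g_i)$. So it suffices to obtain $g_i=C\jb\zeta$, multiplied by the stated exponential for the two exponential factors. We write either of these as $e^{r|\xi|^q}$, with $q\le p$.

Suppose first that $|\zeta|>|\eta|/2$, so that $\jb\eta\le2\jb\zeta$. The ratio for $e^{r|\xi|^q}$ is at most $e^{r|\zeta|^q}$. If $|\zeta|\le|\eta|$, it is at most $e^{qr|\zeta|^q}$, by concavity. The ratio for $\jb\xi^s$ is at most $2^s$ when $|\zeta|\le|\eta|$. The ratio for $e^{-\ell}$ is at most $C_0\jb\eta^{1/8}$, and $1-p+\frac18\le1$. This settles the first case.

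Now let $|\zeta|\le|\eta|/2$. Then $\Delta:=\big||\xi|^q-|\eta|^q\big|\le q|\zeta|(|\eta|/2)^{q-1}\le q|\zeta|^q$, and $\jb\eta^{1-p}\Delta\le3\jb\zeta|\zeta|^q$. Hence, for any $c>q$,
\[
\jb\eta^{1-p}(e^{r\Delta}-1)\le3\jb\zeta\,r|\zeta|^qe^{qr|\zeta|^q}\le\frac3{c-q}\jb\zeta e^{cr|\zeta|^q}.
\]
By the mean value theorem, the ratio for $\jb\xi^s$ differs from $1$ by at most $C|\zeta|/\jb\eta$. The ratio for $e^{-\ell}$ differs from $1$ by at most $C\jb\eta^{1/4}|\zeta|/|\eta|$. As $p\ge\frac14$, both give $g_i=C\jb\zeta$. \qed

\subsection{Proof of Lemma \ref{Lp}}
By \eqref{adm}, $\chi\,m(y,\zeta+\eta)\le2g(\zeta)m(y,\eta)$. Since $d-1\le2$, we have $\|F\|_{L^1_\zeta\cap L^2_\zeta}\le C\|\jb\zeta^2F\|_{L^2_\zeta}$. The inequalities of Peetre and Young then give, for each $y$,
\begin{equation}\label{pw}
\big\|m\jb\xi^k\widehat{(c'f)_\chi}\big\|_{L^2_\xi}\le C|c|_g\,\|m\jb\xi^k\hat f\|_{L^2_\xi}.
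\end{equation}
This proves (a). It also proves (b), because $m$ is nonincreasing in $y$ and $\rho^{-1}\in L^2$.

For (e), the weight $m\jb\xi^k$ satisfies \eqref{adm} with $C\jb\zeta^3g$ in place of $g$. Fix $y$ and put $F=m\jb\nabla^kf$. Then $m\jb\nabla^k(c\cdot\nabla f)_\chi-c\cdot\nabla F$ is bilinear in $(c,F)$, with a symbol bounded by
\[
C\jb\zeta^3g\jb\eta^p\le C\jb\zeta^4g\jb\eta^{p/2}\jb{\zeta+\eta}^{p/2}.
\]
Young's inequality bounds its pairing with $F$. The remaining term is $\int(c\cdot\nabla F)\cdot F\,\dd x$. Only the $L^2$ part of $F$ contributes to it, and one integration by parts bounds it by $C|c|_g\|F\|^2$.

For (c) and (d), by \eqref{pw} and Fubini's theorem it is enough to work at a fixed frequency. Put $\kappa=\theta|\xi|^b$, $e(y)=e^{\kappa/(1+y)}$ and $n(f)=\|(1+y)^4ef\|_{L^2}$. We claim that
\begin{equation}\label{hardy}
\|c\,e\,\py^{-1}f\|_{L^2}\le C\|c\|_{L^2\cap L^\infty}\times
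\begin{cases}(1+\kappa)^{-1}n(f),\\(1+\kappa)^{-2}\big(n(f)+n(f')\big)&\text{if }f(0)=0.\end{cases}
\end{equation}
For $\kappa\le1$, this follows from $|e\,\py^{-1}f|\le\int e|f|\le Cn(f)$.

Let $\kappa\ge1$ and $y_1=\max\{0,(y-1)/2\}$. For $y\ge1$ and $y'\le y_1$,
\begin{equation}\label{far}
e(y)/e(y')\le e^{-\kappa/(2(1+y'))}\le C\kappa^{-2}(1+y')^2 .
\end{equation}
Hence $e(y)\int_0^{y_1}f$ is bounded in $L^\infty$ by $C\kappa^{-2}n(f)$.

For $y_1\le y'\le y$ we have $1+y\le2(1+y')$. So for $j=0,1$, the integrals of the kernel
\[
1_{y_1\le y'\le y}\,(1+y')^{-4}(y-y')^j\exp\Big(-\frac{\kappa(y-y')}{(1+y)(1+y')}\Big)
\]
in $y$ and in $y'$ are both at most $C\kappa^{-1-j}$. Schur's test with $j=0$ bounds $e(y)\int_{y_1}^yf$ in $L^2$ by $C\kappa^{-1}n(f)$. This proves the first line of \eqref{hardy}.

For the second line, write
\[
\int_{y_1}^yf=(y-y_1)f(y_1)+\int_{y_1}^y(y-y')f'(y')\,\dd y' .
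\]
The first term vanishes for $y\le1$, since $f(0)=0$. For $y\ge1$, \eqref{far} bounds its product with $e(y)$ by $C\kappa^{-2}(1+y_1)^3e(y_1)|f(y_1)|$, whose $L^2$ norm is at most $C\kappa^{-2}n(f)$. Schur's test with $j=1$ bounds the product of the second term with $e(y)$ in $L^2$ by $C\kappa^{-2}n(f')$. This proves \eqref{hardy}. Since $1+\kappa\ge c_\theta\jb\xi^b$ and $(1+y)^4\le C\rho$, parts (c) and (d) follow. \qed

\end{document}
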